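\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title[A short proof of scattering for the Beam equation]
{A short proof of scattering for the Beam equation in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Pausader's theorem that finite energy solutions of the defocusing Beam equation $u_{tt}+\Delta^2u+mu+\lambda|u|^{p-1}u=0$ scatter when $2\le n\le 4$ and $p>1+8/n$. Concentration-compactness and induction on the energy are replaced by one Morawetz estimate, whose convex weight is fitted to the solution by solving a finite matching problem. The proof also bounds the scattering norm by a polynomial in the energy.
\end{abstract}

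\maketitle

This note concerns the long time behavior of real solutions of the defocusing Beam equation
\begin{equation}\label{Beam}
\partial_t^2u+\Delta^2u+mu+\lambda|u|^{p-1}u=0
\end{equation}
on $\mathbb{R}\times\mathbb{R}^n$, with $m,\lambda>0$. Small solutions were shown to scatter by Levandosky \cite{Lev}. Levandosky and Strauss \cite{LevStr} obtained a Morawetz estimate in high dimensions and conjectured that large solutions scatter as well. Pausader proved this, first for $n\ge5$ in \cite{PauHigh}, and then for $2\le n\le4$ in \cite{PauLow}.

The proof in \cite{PauLow} follows the method of Kenig and Merle \cite{KenMer}. A profile decomposition and a stability theory produce a minimal counterexample whose orbit is compact up to translations. This solution is then excluded by a virial identity transverse to its momentum. The same method underlies the preprint of Miao and Wu \cite{MiaWu} on the one-dimensional and focusing problems, and the recent work of Inui, Komada and Nishimura \cite{InuKomNis} on the fourth-order Schr\"odinger equation. We know of no earlier proof for $2\le n\le4$ that avoids it.

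\medskip

We give such a proof of the main theorem of \cite{PauLow}, which we now state. Strong solutions and their energy are recalled in Section \ref{Not}.

\begin{theorem}\label{MainThm}
Assume that $2\le n\le4$, $m,\lambda>0$ and $1+8/n<p<\infty$. For every strong solution $u$ of \eqref{Beam} there are finite energy solutions $v^\pm$ of $v_{tt}+\Delta^2v+mv=0$ with
$$\lim_{t\to\pm\infty}\left(\|u(t)-v^\pm(t)\|_{H^2}+\|u_t(t)-v^\pm_t(t)\|_{L^2}\right)=0.$$
\end{theorem}

It is also shown in \cite{PauLow}, by contradiction, that the norm of $u$ in $L^{p+1}(\mathbb{R}\times\mathbb{R}^n)$ is bounded by some function of the energy. Theorem \ref{Thm2} below gives this with a polynomial function.

\medskip

The idea is to choose the Morawetz weight after looking at the solution. Since $u_t$ is bounded in $L^2$, during a time $T$ the solution can be large on only $K=O(T)$ unit cubes. Wherever these cubes lie, there is a convex $1$-Lipschitz function with a corner of size $K^{-1/n}$ at the center of each of them. We smooth this function at the scale $R=T^{1/3}$, which keeps the error terms in the Morawetz identity bounded. The identity then bounds the time integral of the potential energy in these cubes by $RK^{1/n}=O(T^{1/3+1/n})$. For $n\ge2$ this is smaller than $T$ by a power of $T$. Such a gain, together with the $1/|t|$ decay of each dyadic piece of the linear flow, gives scattering through Duhamel's formula. The argument says nothing about $n=1$.

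Several ingredients are borrowed. The multiplier is that of Morawetz \cite{Mor}, used for \eqref{Beam} in \cite{LevStr}. Testing a positive stress tensor against an optimal transport map is the mechanism of Serre's compensated integrability \cite{Ser}, which is related to the transport proofs of the isoperimetric inequality. Our weight is a discrete form of this device, built with the formula of Rockafellar \cite{Roc}. The passage from a Morawetz bound to scattering follows Tao \cite{Tao} and Dodson and Murphy \cite{DodMur}. It is closest to the two-dimensional arguments of Arora, Dodson and Murphy \cite{AroDodMur} and Guo and Shen \cite{GuoShe}; see also Dinh \cite{Din} for a fourth-order equation. These five papers treat radial solutions. What we add is the count of cubes and the weight adapted to them, which take the place of radial symmetry. No result of \cite{PauLow} is used. Beyond textbook inequalities, we rely only on the elementary Cauchy theory and on stationary phase.

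Section \ref{Not} contains the notations and the linear estimates. In Section \ref{Weights} we construct the weight and bound the potential energy. Both theorems are deduced in Section \ref{ProofofThm}.

\section{Notations and preliminary results}\label{Not}

The parameters $n,p,m,\lambda$ are always as in Theorem \ref{MainThm}, so that $p>3$ and $H^2\subset L^r$ for $2\le r<\infty$. Constants may depend on these four parameters, and $A\lesssim B$ stands for $A\le CB$. Linear solutions are the solutions of $w_{tt}+\Delta^2w+mw=0$ with data in $H^2\times L^2$. For them the norm
$$\|w\|_{\mathcal E}=\left(\|w_t(t)\|_{L^2}^2+\|\Delta w(t)\|_{L^2}^2+m\|w(t)\|_{L^2}^2\right)^{1/2}$$
does not depend on $t$. We write $\omega$ both for the symbol $\omega(\xi)=(m+|\xi|^4)^{1/2}$ and for the corresponding Fourier multiplier, and we set $F(u)=\lambda|u|^{p-1}u$.

A strong solution is a function $u$ that satisfies \eqref{Beam} in $H^{-2}$ and for which $(u,u_t)$ is bounded in $H^2\times L^2$ on compact time intervals. As $F$ is Lipschitz from bounded subsets of $H^2$ to $L^2$, the following facts are standard (see \cite{Lev,PauHigh}). Strong solutions are global, belong to $C(\mathbb{R},H^2)\cap C^1(\mathbb{R},L^2)$, and conserve the energy
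$$E=\int_{\mathbb{R}^n}\Big(\frac12u_t^2+\frac12(\Delta u)^2+\frac m2u^2+\frac{\lambda}{p+1}|u|^{p+1}\Big)dx.$$
Moreover, if $w^\tau$ is the linear solution with the same Cauchy data as $u$ at time $\tau$, then
\begin{equation}\label{Duhamel}
u(t)=w^\tau(t)-\int_\tau^t\frac{\sin((t-s)\omega)}{\omega}F(u(s))\,ds.
\end{equation}

From here on, $u$ is a strong solution of energy $E$. Thus
\begin{equation}\label{Energy}
\|u(t)\|_{H^2}^2+\|u_t(t)\|_{L^2}^2+\|w^\tau\|_{\mathcal E}^2\lesssim E
\end{equation}
for all $t$ and $\tau$. The notation $A\lesssim_EB$ means that $A\le C(1+E)^CB$. For a time interval $I$, we let
$$\|f\|_{X_q(I)}=\|f\|_{L^q(I,L^{2q})}\quad\text{and}\quad X(I)=X_p(I).$$
This norm is chosen so that $\|F(u)\|_{L^1(I,L^2)}=\lambda\|u\|_{X(I)}^p$. By Sobolev's inequality,
\begin{equation}\label{Trivial}
\|u\|_{X(I)}^p\lesssim_E|I|.
\end{equation}

\medskip

For $N\in2^{\mathbb{Z}}$, let $P_N$ be the Littlewood-Paley projection with symbol $\chi(\xi/N)$. Here $\chi$ is smooth, real, radial and supported in $\{1/2\le|\xi|\le2\}$, and $\sum_N\chi(\xi/N)=1$ for $\xi\ne0$. We put
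$$N_*=\min(N,N^{-1})\quad\text{and}\quad\mu_N=\min(N^4,N^2).$$

We use stationary phase \cite[Section 7.7]{Hor} in the following form. Let $\Phi$ and $\psi$ range over bounded subsets of $C^\infty(\{1/4<|\zeta|<4\})$, with $\Phi$ real, $|\det\nabla^2\Phi|\ge c>0$, and $\psi$ supported in $\{1/2\le|\zeta|\le2\}$. Then, uniformly in $y\in\mathbb{R}^n$ and $s\in\mathbb{R}$,
$$\Big|\int e^{i(y\cdot\zeta+s\Phi(\zeta))}\psi(\zeta)\,d\zeta\Big|\le C(1+|s|)^{-n/2}.$$
The eigenvalues of $\nabla^2\omega(\xi)$ are $2|\xi|^2/\omega$ and $(6m|\xi|^2+2|\xi|^6)/\omega^3$, and both are comparable to $\min(|\xi|^2,1)$. The phases $\Phi(\zeta)=(\omega(N\zeta)-\sqrt m)/\mu_N$, which form a bounded family, therefore satisfy the hypothesis uniformly in $N$. Take $\psi=\chi^2$ or $\psi=\chi/\omega(N\cdot)$. After rescaling, and since $n\ge2$, we obtain
\begin{equation}\label{Disp}
\|e^{it\omega}P_N^2f\|_{L^\infty}+\|e^{it\omega}\omega^{-1}P_Nf\|_{L^\infty}\lesssim\frac{N^n}{1+\mu_N|t|}\|f\|_{L^1}.
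\end{equation}
Estimates of this kind are well known, see Guo, Peng and Wang \cite{GuoPenWan}. So is the one Strichartz estimate that we need, whose short proof we include.

\begin{lemma}\label{StricLemma}
Let $1+8/n<q<\infty$ and $\sigma(q)=\min(n(q-1)-8,8)/(2q)>0$. Every linear solution $w$ satisfies
\begin{equation}\label{Stric}
\|P_Nw\|_{X_q(\mathbb{R})}\le C_qN_*^{\sigma(q)}\|w\|_{\mathcal E}\quad\text{and}\quad\|w\|_{X(\mathbb{R})}\lesssim\|w\|_{\mathcal E}.
\end{equation}
\end{lemma}

\begin{proof}
Interpolating \eqref{Disp} with the $L^2$ bound, we see that $e^{it\omega}P_N^2$ maps $L^{(2q)'}$ to $L^{2q}$ with norm at most $k(t)=C\big(N^n/(1+\mu_N|t|)\big)^{1-1/q}$. As $q>3$, the function $k$ lies in $L^{q/2}(\mathbb{R})$. Young's inequality in time and the $TT^*$ argument give
$$\|e^{it\omega}P_Nf\|_{X_q(\mathbb{R})}\le\|k\|_{L^{q/2}}^{1/2}\|f\|_{L^2}\le C_qN^{\frac{n(q-1)}{2q}}\mu_N^{-\frac1q}\|f\|_{L^2}.$$
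Only the frequencies $|\xi|\ge N/2$ of $f$ matter, so $\|f\|_{L^2}$ may be replaced by $C\min(1,N^{-2})\|f\|_{H^2}$. The total exponent of $N$ is then $(n(q-1)-8)/(2q)$ for $N\le1$. For $N\ge1$ it is at most $-4/q$, because $n\le4$. Since $w(t)=\operatorname{Re}\,e^{it\omega}(w(0)-i\omega^{-1}w_t(0))$, the first estimate follows. For the second, take $q=p$ and sum over $N$.
\end{proof}

The next lemma is the usual small data estimate.

\begin{lemma}\label{Small}
There is $\delta>0$, independent of $u$, such that for every interval $I$ with left endpoint $\tau$, the bound $\|w^\tau\|_{X(I)}\le\delta$ implies $\|u\|_{X(I)}\le2\delta$.
\end{lemma}

\begin{proof}
For $t\in I$, \eqref{Duhamel}, Minkowski's inequality and \eqref{Stric} give
$$\|u\|_{X([\tau,t])}\le\delta+C\|F(u)\|_{L^1([\tau,t],L^2)}=\delta+C\lambda\|u\|_{X([\tau,t])}^p.$$
The left side is continuous in $t$ and vanishes at $t=\tau$. If $C\lambda(2\delta)^p<\delta$, it cannot reach the value $2\delta$.
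\end{proof}

\section{Convex weights and the potential energy}\label{Weights}

Theorem \ref{MainThm} will be derived from the following quantitative statement.

\begin{theorem}\label{Thm2}
Under the assumptions of Theorem \ref{MainThm}, there is a constant $C=C(n,p,m,\lambda)$ such that every strong solution of energy $E$ satisfies
$$\|u\|_{L^p(\mathbb{R},L^{2p})}+\|u\|_{L^{p+1}(\mathbb{R}\times\mathbb{R}^n)}\le C(1+E)^C.$$
\end{theorem}

The main step, to which this section is devoted, is to gain a power of $T$ over the bound given by the conservation of energy.

\begin{proposition}\label{Sublinear}
For every interval $I$ of finite length $T\ge1$,
\begin{equation}\label{SublinearEst}
\int_I\int_{\mathbb{R}^n}|u|^{p+1}dxdt\lesssim_ET^{11/12}.
\end{equation}
\end{proposition}

The proof rests on two lemmas. The first is the Morawetz estimate for a general convex weight.

\begin{lemma}\label{Morawetz}
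Let $a$ be a smooth convex function on $\mathbb{R}^n$ whose derivatives of each positive order are bounded. For every bounded interval $I$,
$$\int_I\int_{\mathbb{R}^n}\Delta a\,|u|^{p+1}dxdt\lesssim E\left(\|\nabla a\|_{L^\infty}+\|\Delta a\|_{L^\infty}+|I|\,\|\nabla^4a\|_{L^\infty}\right).$$
\end{lemma}

\begin{proof}
In this proof subscripts denote derivatives, and repeated indices are summed. The operator $Af=a_kf_k+\frac12(\Delta a)f$ is skew-symmetric for the $L^2$ product $\langle\cdot,\cdot\rangle$, and
$$[\Delta,A]f=2\partial_j(a_{jk}f_k)+\tfrac12(\Delta^2a)f.$$
Let $f$ be real and belong to every $H^k$. We integrate by parts, using $2a_{ijk}f_{ij}f_k=a_{ijk}\partial_i(f_jf_k)$, and then use convexity:
\begin{equation}\label{Quadratic}
\begin{split}
\langle\Delta^2f,Af\rangle&=\langle\Delta f,[\Delta,A]f\rangle
=\int\Big(2f_{ij}\partial_i(a_{jk}f_k)+\tfrac12(\Delta^2a)f\Delta f\Big)dx\\
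&=\int\Big(2a_{jk}f_{ij}f_{ik}-(\Delta a_{jk})f_jf_k+\tfrac12(\Delta^2a)f\Delta f\Big)dx\\
&\ge-C\|\nabla^4a\|_{L^\infty}\|f\|_{H^2}^2.
\end{split}
\end{equation}
Let $\rho_\varepsilon$ be a mollifier in $x$ and $u^\varepsilon=\rho_\varepsilon*u$. By \eqref{Beam} and skew-symmetry,
$$-\frac{d}{dt}\langle u^\varepsilon_t,Au^\varepsilon\rangle=\langle\Delta^2u^\varepsilon,Au^\varepsilon\rangle+\langle\rho_\varepsilon*F(u),Au^\varepsilon\rangle.$$
We integrate over $I$, apply \eqref{Quadratic} and \eqref{Energy}, and let $\varepsilon\to0$, which is allowed since $F(u)\in C(\mathbb{R},L^2)$ and $u\in C(\mathbb{R},H^2)$. This bounds $\int_I\langle F(u),Au\rangle dt$ by the right side of the stated inequality. Finally $|u(t)|^{p+1}\in W^{1,1}$, so one more integration by parts gives
$$\langle F(u),Au\rangle=\lambda\Big(\frac12-\frac1{p+1}\Big)\int\Delta a\,|u|^{p+1}dx,$$
and the lemma follows.
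\end{proof}

The second lemma supplies the weight. Its constants do not depend on the position of the points.

\begin{lemma}\label{Weight}
Let $y_1,\dots,y_K\in\mathbb{R}^n$ and $R>0$. There is a smooth convex function $a$ such that $\|\nabla^ka\|_{L^\infty}\le C_kR^{1-k}$ for all $k\ge1$, and
\begin{equation}\label{LowerBound}
\Delta a(x)\gtrsim K^{-1/n}R^{-1}\quad\text{whenever }|x-y_j|\le R\text{ for some }j.
\end{equation}
\end{lemma}

\begin{proof}
We first build a convex function that has two well separated slopes at each $y_j$. List each point twice, by setting $y_{K+j}=y_j$. From a grid, choose $2K$ points of the unit ball with mutual distances $\gtrsim K^{-1/n}$. Among the finitely many ways to label them $\xi_1,\dots,\xi_{2K}$, take one that maximizes $\sum_j\xi_j\cdot y_j$. To each finite sequence of indices $\gamma=(i_0,\dots,i_k)$, $k\ge0$, attach the affine function
$$\ell_\gamma(x)=\sum_{l=0}^{k-1}\xi_{i_l}\cdot(y_{i_{l+1}}-y_{i_l})+\xi_{i_k}\cdot(x-y_{i_k}).$$
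Then $\ell_\gamma(y_{i_0})\le0$. Indeed, if the indices are distinct, this number is the change in $\sum_j\xi_j\cdot y_j$ under a cyclic relabeling. In general the closed path $i_0,\dots,i_k,i_0$ splits into cycles with distinct indices, and we add their contributions. Hence
$$b(x)=\sup\{\ell_\gamma(x):i_0=1\}$$
is finite at $y_1$, and so it is a finite, convex, $1$-Lipschitz function. Appending the index $j$ to $\gamma$ turns $\ell_\gamma(x)$ into $\ell_\gamma(y_j)+\xi_j\cdot(x-y_j)$. Therefore
$$b(x)\ge b(y_j)+\xi_j\cdot(x-y_j),\qquad1\le j\le2K.$$
For $j\le K$ and almost every $z$, convexity now gives
\begin{equation}\label{Corner}
\begin{split}
z\cdot\nabla b(y_j+z)&\ge b(y_j+z)-b(y_j)\ge\max(\xi_j\cdot z,\xi_{K+j}\cdot z)\\
&=\tfrac12(\xi_j+\xi_{K+j})\cdot z+\tfrac12|(\xi_j-\xi_{K+j})\cdot z|.
\end{split}
\end{equation}

Next, let $\phi(z)=R^{-n}\exp\big(-\sqrt{1+|z|^2/R^2}\big)$ and $a=\phi*b$. This function is smooth and convex, and the upper bounds follow from $\nabla^ka=\nabla^{k-1}\phi*\nabla b$. We have $-\nabla\phi(z)=h(z)z$ with $h$ positive and radial. When \eqref{Corner} is integrated against $h$, the linear term drops out, and we find
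\begin{equation*}
\begin{split}
\Delta a(y_j)&=-\int\nabla\phi(z)\cdot\nabla b(y_j+z)\,dz\ge\frac12\int|(\xi_j-\xi_{K+j})\cdot\nabla\phi(z)|\,dz\\
&=c_nR^{-1}|\xi_j-\xi_{K+j}|\gtrsim K^{-1/n}R^{-1}.
\end{split}
\end{equation*}
Lastly, $\Delta a=\phi*\Delta b$, where $\Delta b$ is a nonnegative measure, and $\phi(z+z')\ge e^{-1}\phi(z)$ for $|z'|\le R$. So $\Delta a(x)\ge e^{-1}\Delta a(y_j)$ when $|x-y_j|\le R$, which proves \eqref{LowerBound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sublinear}]
Tile $\mathbb{R}^n$ by unit cubes. Given $\eta>0$, call a cube $Q$ \emph{heavy} if $\sup_{t\in I}\|u(t)\|_{L^2(Q)}>\eta$, and \emph{light} otherwise. Fix $t_0\in I$. Then
$$\sum_Q\sup_{t\in I}\|u(t)\|_{L^2(Q)}^2\le\|u(t_0)\|_{L^2}^2+2\int_I\int_{\mathbb{R}^n}|uu_t|\,dxdt\lesssim ET,$$
so the number of heavy cubes is $K\lesssim ET\eta^{-2}$. If $K\ge1$, apply Lemma \ref{Weight} to their centers with $R=T^{1/3}$. Since $\sqrt n/2\le1\le R$, the bound \eqref{LowerBound} holds on every heavy cube. Lemma \ref{Morawetz} gives $\int_I\int\Delta a\,|u|^{p+1}dxdt\lesssim E$. As $n\ge2$, we conclude that
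\begin{equation}\label{Heavy}
\sum_{Q\text{ heavy}}\int_I\int_Q|u|^{p+1}dxdt\lesssim EK^{1/n}R\le EK^{1/2}R\lesssim_E\eta^{-1}T^{5/6}.
\end{equation}
On a light cube, at each time in $I$, the Cauchy-Schwarz and Sobolev inequalities give
$$\int_Q|u|^{p+1}dx\le\|u\|_{L^2(Q)}\|u\|_{L^{2p}(Q)}^p\lesssim\eta\|u\|_{H^2(Q)}^p.$$
Since $p\ge2$, we have $\sum_Q\|u\|_{H^2(Q)}^p\lesssim\|u\|_{H^2}^p$, and so
\begin{equation}\label{Light}
\sum_{Q\text{ light}}\int_I\int_Q|u|^{p+1}dxdt\lesssim_E\eta T.
\end{equation}
Adding \eqref{Heavy} and \eqref{Light} with $\eta=T^{-1/12}$ gives \eqref{SublinearEst}.
\end{proof}

\section{Proof of Theorems \ref{MainThm} and \ref{Thm2}}\label{ProofofThm}

To apply Lemma \ref{Small}, we look for times $\tau$ at which the waves already emitted by the nonlinearity have dispersed, in the sense that $w^\tau-w^0$ is small in $X([\tau,\infty))$. In view of the decay rate in \eqref{Disp}, the quantities to consider are
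$$g(t)=\int_{\mathbb{R}^n}|u(t,x)|^pdx\quad\text{and}\quad G(\tau)=\int_0^\infty\frac{g(\tau-r)}{1+r}\,dr.$$
The energy only tells us that $g$ is bounded, which misses the finiteness of $G$ by a logarithm. The power gained in Proposition \ref{Sublinear} makes $G$ small on average.

\begin{proposition}\label{GoodTimes}
Let $\delta$ be as in Lemma \ref{Small}. There is $L\lesssim_E1$ such that every interval $I\subset[0,\infty)$ of length $L$ contains a time $\tau$ with
\begin{equation}\label{Good}
\|w^\tau-w^0\|_{X([\tau,\infty))}\le\delta/2.
\end{equation}
\end{proposition}

\begin{proof}
We begin with the average of $G$. For any interval $J$ of length at least $1$, the Cauchy-Schwarz inequality, \eqref{SublinearEst} and the embedding $H^2\subset L^{p-1}$ give
$$\int_Jg\,dt\le\Big(\int_J\int|u|^{p+1}dxdt\Big)^{1/2}\Big(\int_J\int|u|^{p-1}dxdt\Big)^{1/2}\lesssim_E|J|^{23/24}.$$
Let $|I|=L\ge1$. We integrate first in $\tau$ when $r\le L$, and decompose dyadically when $r>L$:
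\begin{equation}\label{Average}
\begin{split}
\frac1L\int_IG\,d\tau&\le\frac1L\int_0^L\int_I\frac{g(\tau-r)}{1+r}\,d\tau dr+\sup_\tau\sum_{k\ge0}\frac1{2^kL}\int_{2^kL}^{2^{k+1}L}g(\tau-r)\,dr\\
&\lesssim_EL^{-1/24}\log(1+L)+\sum_{k\ge0}(2^kL)^{-1/24}\lesssim L^{-1/25}.
\end{split}
\end{equation}

We now bound $d=w^\tau-w^0$ in terms of $G(\tau)$, for $\tau\ge0$. This is a linear solution with $\|d\|_{\mathcal E}\lesssim E^{1/2}$, and by \eqref{Duhamel},
$$d(t)=-\int_0^\tau\frac{\sin((t-s)\omega)}{\omega}F(u(s))\,ds.$$
For $t\ge\tau$, it follows from \eqref{Disp} that
$$\|P_Nd(t)\|_{L^\infty}\lesssim\int_0^\tau\frac{N^ng(s)}{1+\mu_N(\tau-s)}\,ds\le N_*^{-4}G(\tau).$$
Fix $\theta>0$ so small that $q=(1-\theta)p$ satisfies $q>1+8/n$ and $(1-\theta)\sigma(q)>4\theta$. This is possible because $\sigma$ is continuous and $\sigma(p)>0$. By H\"older's inequality and \eqref{Stric},
$$\|P_Nd\|_{X([\tau,\infty))}\le\|P_Nd\|_{X_q(\mathbb{R})}^{1-\theta}\|P_Nd\|_{L^\infty([\tau,\infty)\times\mathbb{R}^n)}^\theta\lesssim_EN_*^{(1-\theta)\sigma(q)-4\theta}G(\tau)^\theta.$$
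Summing over $N$, we get $\|d\|_{X([\tau,\infty))}\lesssim_EG(\tau)^\theta$. By \eqref{Average}, there is therefore $\tau\in I$ with
$$\|w^\tau-w^0\|_{X([\tau,\infty))}\le C(1+E)^CL^{-\theta/25}.$$
The right side is at most $\delta/2$ for a suitable $L\lesssim_E1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By \eqref{Stric}, we can divide $[0,\infty)$ into $M\lesssim_E1$ intervals $I_j=[t_j,t_{j+1})$, the last one unbounded, such that $\|w^0\|_{X(I_j)}\le\delta/2$. For each $j$, Proposition \ref{GoodTimes} provides $\tau_j\in[t_j,t_j+L]$ satisfying \eqref{Good}. If $\tau_j<t_{j+1}$, then $\|w^{\tau_j}\|_{X([\tau_j,t_{j+1}))}\le\delta$, and Lemma \ref{Small} gives $\|u\|_{X([\tau_j,t_{j+1}))}\le2\delta$. In all cases, the part of $I_j$ that precedes $\tau_j$ has length at most $L$, and there we use \eqref{Trivial}. Hence
$$\|u\|_{X([0,\infty))}^p\lesssim_EM\left(L+(2\delta)^p\right)\lesssim_E1.$$
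The same bound holds on $(-\infty,0]$, because $u(-t)$ is also a solution. Finally, the Cauchy-Schwarz inequality in $x$ gives
$$\int_{\mathbb{R}}\int_{\mathbb{R}^n}|u|^{p+1}dxdt\le\|u\|_{L^\infty(\mathbb{R},L^2)}\|u\|_{X(\mathbb{R})}^p\lesssim_E1,$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Theorem \ref{Thm2}, $F(u)\in L^1(\mathbb{R},L^2)$. Consequently
$$v^\pm(t)=w^0(t)-\int_0^{\pm\infty}\frac{\sin((t-s)\omega)}{\omega}F(u(s))\,ds$$
are linear solutions of finite energy. By \eqref{Duhamel},
$$\|u(t)-v^\pm(t)\|_{H^2}+\|u_t(t)-v^\pm_t(t)\|_{L^2}\lesssim\Big|\int_t^{\pm\infty}\|F(u(s))\|_{L^2}\,ds\Big|,$$
and the right side tends to $0$ as $t\to\pm\infty$.
\end{proof}

\end{document}
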